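\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cL}{\mathcal{L}^\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Optimal rates of convergence]{Optimal rates in the vanishing viscosity process of state-constraint Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal vanishing viscosity rates for the state-constraint problem $u+|Du|^p=f$ in a bounded $C^2$ domain of $\R^n$, for all $p>1$, all $n\ge1$ and arbitrary Lipschitz data. Outside the boundary layer the error is $\mathcal O(\eps^{2/3})$ if $n\ge 2$ and $p\le2$, and $\mathcal O(\eps^{p/(2p-1)})$ in all other cases. We also find the optimal order of the negative part of the error, which is often smaller. The previously known rate for Lipschitz data was $\mathcal O(\sqrt\eps)$, and its upper half required the data to equal their minimum on the whole boundary. The proofs use mollification, exponential weights and a geodesic barrier.
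\end{abstract}
\maketitle

\section{Introduction}

\subsection{Settings}
Let $\Omega\subset\R^n$ be open, bounded and connected with $C^2$ boundary, let $f$ be Lipschitz on $\Ob$, and let $p>1$. For $\eps>0$, let $u^\eps\in C^2(\Omega)$ be the maximal solution of
\begin{equation}\label{PDEe}
\cL[u^\eps]:=u^\eps+|Du^\eps|^p-f-\eps\Delta u^\eps=0\qquad\text{in }\Omega. \tag{PDE$_\eps$}
\end{equation}
Lasry and Lions \cite{LL} identified $u^\eps$ with the optimal cost of keeping a controlled diffusion inside $\Omega$. For $p\le2$ it is the unique solution that tends to $+\infty$ at $\partial\Omega$. For $p>2$ it is continuous on $\Ob$. Its limit as $\eps\to0$ is the viscosity solution $u\in C(\Ob)$ of
\begin{equation}\label{PDE0}
\begin{cases}
u+|Du|^p-f\le0&\text{in }\Omega,\\
u+|Du|^p-f\ge0&\text{on }\Ob.
\end{cases}\tag{PDE$_0$}
\end{equation}
Our aim is to find the exact order of $u^\eps-u$, from above and from below.

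\subsection{Relevant literature}
The theory of \eqref{PDE0} goes back to \cite{So,CDL}. The first rate is due to Han and Tu \cite[Theorem 1.1]{HT}. For $1<p\le2$, and for Lipschitz $f\ge0$ with $f=0$ on $\partial\Omega$, they proved $|u^\eps-u|\le C\sqrt\eps$ up to a boundary layer term. Dutta, Nguyen and Tu \cite{DNT} obtained the same rate for $p>2$ and the same class of data. In both papers the lower bound holds for all Lipschitz $f$, and the upper bound is improved for certain semiconcave data that vanish near, or to first order at, the boundary. The upper bound for general Lipschitz data is stated as an open problem in \cite{DNT}. The difficulty is that optimal trajectories may then run along $\partial\Omega$, or touch it and return.

Without state constraints, the rate $\sqrt\eps$ is classical \cite{CL} and is optimal for general Hamiltonians \cite{QSTY}. For uniformly convex Hamiltonians, Chaintron and Daudin \cite{CD1,CD2} and Cirant and Goffi \cite{CG} obtained the rate $\eps|\log\eps|$ by entropy estimates. Their results need second-order control of the dependence on $x$, which a Lipschitz $f$ does not provide. For the Cauchy problem with $p>2$ and constant $f$, Calderon, Chen, Chen, Park and Qi \cite{CCCPQ} found the sharp rate $\eps^{p/(2p-2)}$.

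\subsection{Main results}
Write $d(x)=\dist(x,\partial\Omega)$ and
\[
q=\frac p{p-1},\qquad \alpha=\frac{2-p}{p-1},\qquad \beta=\frac p{2p-1}\in\Big(\frac12,1\Big).
\]
Note that $\beta>2/3$ exactly when $p<2$. Define the rates $\omega_\pm(\eps)$ and the boundary layer term $\mathcal B_\eps(x)$ by the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccc}
 &\quad 1<p<2\quad&\quad p=2\quad&\quad p>2\quad\\ \hline
\omega_+,\ n\ge2&\eps^{2/3}&\eps^{2/3}&\eps^{\beta}\\
\omega_-,\ n\ge2&\eps^{\beta}&\eps|\log\eps|&\eps^{\beta}\\ \hline
\omega_+,\ n=1&\eps^{\beta}&\eps^{2/3}&\eps^{\beta}\\
\omega_-,\ n=1&\eps&\eps|\log\eps|&\eps^{q/2}\\ \hline
\mathcal B_\eps&\eps^{\alpha+1}d^{-\alpha}&\eps\log(1+\eps/d)&0
\end{array}
\]

\begin{thm}[Rates for Lipschitz data]\label{main}
Let $p>1$, $n\ge1$, and let $f$ be any Lipschitz function on $\Ob$. There are $C,\eps_0>0$, depending only on $n,p,\Omega$ and an upper bound for $\Lip(f)$, such that
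\[
-C\omega_-(\eps)\le u^\eps(x)-u(x)\le C\big(\omega_+(\eps)+\mathcal B_\eps(x)\big)
\qquad\text{for }x\in\Omega,\ 0<\eps\le\eps_0.
\]
\end{thm}

Every rate in the table is optimal, already within the class of data of \cite{HT,DNT}.

\begin{thm}[Optimality]\label{sharp}
Let $p>1$, $n\ge1$ and $\Omega$ be given. Each of the following holds for some nonnegative Lipschitz $f$ with compact support in $\Omega$ and some $c>0$.
\begin{itemize}
\item[(i)] There is $x_*\in\Omega$ with $u^\eps(x_*)-u(x_*)\ge c\,\omega_+(\eps)$ for all small $\eps$.
\item[(ii)] There are a compact set $\mathcal K\subset\Omega$ and a sequence $\eps_j\to0$ such that $\min_{\mathcal K}(u^{\eps_j}-u)\le-c\,\omega_-(\eps_j)$.
\end{itemize}
\end{thm}

Since $\omega_-\le\omega_+$ for small $\eps$, and $\mathcal B_\eps\le\eps$ where $d\ge\eps$, we obtain the following.

\begin{cor}
If $1<p\le2$, then $|u^\eps-u|\le C\eps^{2/3}$ on $\{x\in\Omega: d(x)\ge\eps\}$, and the exponent $2/3$ is optimal for $n\ge2$. If $p>2$, then $|u^\eps-u|\le C\eps^{p/(2p-1)}$ on $\Ob$, and this exponent is optimal for all $n$.
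\end{cor}

\begin{rem}
The term $\mathcal B_\eps$ has the correct size. For $p<2$ one has $u^\eps\sim \alpha^{-1}(\alpha+1)^{\alpha+1}\eps^{\alpha+1}d^{-\alpha}$ as $d\to0$, and for $p=2$ one has $u^\eps\sim\eps|\log d|$; see \cite{LL} and \cite[Theorem 2.2]{HT}.
\end{rem}

\begin{rem}
Here is a heuristic for $\omega_+$. To keep a diffusion within distance $\ell$ of a deterministic path takes an extra drift of size $\eps/\ell$ and mean zero. Its cost is $(\eps/\ell)^2$ along a moving path and $(\eps/\ell)^q$ at rest, while $f$ changes by $\mathcal O(\ell)$. Balancing gives $\ell=\eps^{2/3}$ and $\ell=\eps^\beta$. Taking $\ell$ as the distance kept from $\partial\Omega$ shows why the constraint costs nothing more.
\end{rem}

\begin{rem}
Several of our tools have known origins. Mollifying subsolutions of a convex equation is classical (see \cite{Kr}), and the gap in Jensen's inequality for a Gaussian kernel is used in \cite{CCCPQ}. We use that gap to absorb the viscous term. Inward shifts and enlargements of the domain appear in \cite{So,CDL,DNT}. The exponential weights of Section \ref{sec:lower} are modeled on Agmon's \cite{Ag}, and the way we average against them is related to the entropy bounds of \cite{CD1,CD2,CG}. The smooth support for a distance function is Calabi's device \cite{Ca}. Testing against a transported density, as in Section \ref{sec:channel}, is in the spirit of the adjoint method \cite{Ev,Tr}.
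\end{rem}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the facts that we need. The upper and lower bounds of Theorem \ref{main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{sharp} in Section \ref{sec:sharp}. The Appendix proves the two lemmas of Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Adding a constant to $f$, we assume $\min f=0$. Throughout, $\eps$ is small. In the proof of Theorem \ref{main}, the positive constants $c,C$ depend only on the quantities listed there. We set $H(\xi)=|\xi|^p$ and
\begin{equation}\label{delta}
\delta=\eps^\beta,\qquad\text{so that}\qquad \eps=\delta^{2-1/p},\qquad(\eps/\delta)^q=\delta .
\end{equation}
Let $\Omega_s=\{x\in\Omega:d(x)>s\}$ and let $\mathbf n$ be the inner unit normal. Fix $d_0>0$ so small that $(x,s)\mapsto x+s\mathbf n(x)$ is a $C^1$ diffeomorphism of $\partial\Omega\times[-2d_0,2d_0]$ onto $\{d\le2d_0\}$, with $d(x+s\mathbf n(x))=|s|$, and that the signed distance is $C^2$ there \cite[Section 14.6]{GT}. Let $\rho$ be the standard mollifier, a multiple of $e^{-1/(1-|y|^2)}$ on $B_1$, and let $\rho_\ell=\ell^{-n}\rho(\cdot/\ell)$. Note that $\int\rho\,|D\log\rho|^s<\infty$ for every $s\ge1$.

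\subsection{Well-posedness}
We use three known facts.

(F1) For $p\le2$, $u^\eps\to+\infty$ at $\partial\Omega$. For $p>2$, $u^\eps\in C(\Ob)$, and for $\psi\in C^2(\Ob)$ the function $u^\eps-\psi$ has no minimum on $\partial\Omega$ \cite{LL}. In both cases $u^\eps-\psi$ has an interior minimum, and therefore
\begin{equation}\label{maximal}
\psi\in C^2(\Ob),\quad\cL[\psi]\le0\text{ in }\Omega\qquad\Longrightarrow\qquad\psi\le u^\eps .
\end{equation}
In particular $u^\eps\ge0$.

(F2) Problem \eqref{PDE0} has a unique solution $u\in C(\Ob)$, and $u$ lies above every subsolution in $C(\Ob)$. It is Lipschitz, it satisfies $0\le u\le f$ and $u+|Du|^p=f$ a.e., and
\begin{equation}\label{control}
u(x)=\inf\int_0^\infty e^{-t}\big((p-1)p^{-q}|\dot\gamma|^q+f(\gamma)\big)\,dt,
\end{equation}
where the infimum is over absolutely continuous curves in $\Ob$ starting at $x$ \cite{So,CDL}.

(F3) If $h$ is Lipschitz and periodic on $\R^n$, then $w+|Dw|^p-\eps\Delta w=h$ has a periodic solution $w\in C^2(\R^n)$, with $\min h\le w\le\max h$ and $\Lip(w)\le\Lip(h)$. The two bounds come from comparison with constants and with translates of $w$; see \cite{TrB}.

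\subsection{Local gradient estimate}
The next lemma is a scale-invariant form of the Bernstein estimate of \cite{LL,AT}.

\begin{lem}\label{bern}
Let $v\in C^2(B_r(x_0))$ solve $v+|Dv|^p-\eps\Delta v=h$. Suppose that $\Lip(h)\le L$ and $h-v\le A$ in $B_r(x_0)$, with $A\ge0$. Then
\[
|Dv(x_0)|^p\le C(n,p)\big(A+(\eps/r)^q+(\eps L)^\beta\big).
\]
\end{lem}

Since $u^\eps\ge0$, taking $r=d(x)$ recovers the bound used in \cite{HT,DNT}:
\begin{equation}\label{grad}
|Du^\eps(x)|\le C\big(1+(\eps/d(x))^{1/(p-1)}\big)\qquad\text{for }x\in\Omega .
\end{equation}

\subsection{A convexity inequality}
For $\xi,\eta,\vartheta\in\R^n$, put
\[
\mathcal D(\xi,\eta)=H(\xi)-H(\eta)-DH(\eta)\cdot(\xi-\eta),\qquad
\mathcal E(\eta,\vartheta)=\begin{cases}|\vartheta|^q+|\eta|^{2-p}|\vartheta|^2,&p<2,\\ |\vartheta|^q,&p\ge2.\end{cases}
\]

\begin{lem}\label{convex}
We have $\mathcal D(\xi,\eta)+\vartheta\cdot(\xi-\eta)\ge-C(p)\,\mathcal E(\eta,\vartheta)$.
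\end{lem}

\section{Rate of convergence: the upper bound}\label{sec:upper}

It is enough to find an approximate subsolution of \eqref{PDE0} that is close to $u^\eps$ away from the boundary.

\begin{lem}\label{shift}
Let $\eps\le\ell\le d_0/6$ and $K>0$. Suppose that $v\in C^1(\Omega_{2\ell})$ satisfies
\[
v+|Dv|^p\le f+K\ell,\qquad v\ge u^\eps-K\ell\qquad\text{in }\Omega_{2\ell}.
\]
Then $u^\eps-u\le C(\ell+\mathcal B_\eps)$ in $\Omega$, where $C$ also depends on $K$.
\end{lem}

\begin{proof}
Fix a $C^1$ vector field $N$ on $\Ob$ with $|N|\le1$ and $N=Dd$ where $d\le d_0$. For $x\in\Ob$ and $0<s\le3\ell$, the point $x+sN(x)$ lies in $\Omega$, and
\begin{equation}\label{inward}
d(x+sN(x))\ge\min\{d(x)+s,3\ell\}.
\end{equation}
Thus $T(x)=x+3\ell N(x)$ maps $\Ob$ into $\Omega_{2\ell}$, and $\|DT\|\le1+C\ell$. Since $v\ge-K\ell$, we have $|Dv|\le C$. Hence $\tilde v=v\circ T\in C^1(\Ob)$ satisfies $\tilde v+|D\tilde v|^p\le f+C\ell$. By (F2), $\tilde v\le u+C\ell$, and so $u^\eps(T(x))\le u(x)+C\ell$.

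By \eqref{grad}, \eqref{inward} and $\eps\le\ell$,
\[
u^\eps(x)-u^\eps(T(x))\le C\ell+C\int_0^{3\ell}\Big(\frac{\eps}{d(x)+s}\Big)^{1/(p-1)}ds .
\]
For $p<2$ the integral is at most $C\eps^{\alpha+1}d(x)^{-\alpha}$. For $p>2$ it is at most $C\ell$. For $p=2$ it equals $\eps\log(1+3\ell/d(x))$, which is at most $\mathcal B_\eps(x)+\eps\log(3\ell/\eps)\le\mathcal B_\eps(x)+3\ell$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
\textbf{Case 1: $n\ge2$ or $p\ge2$.} Let $\ell=\omega_+(\eps)$ and $v=\rho_\ell*u^\eps$. Fix $x\in\Omega_{2\ell}$. By \eqref{grad}, $|Du^\eps|\le C$ in $B_\ell(x)$. Therefore $|v(x)-u^\eps(x)|\le C\ell$, and $\eta:=Dv(x)$ satisfies $|\eta|\le C$. In $B_\ell(x)$ put
\[
m=\rho_\ell(x-\cdot),\qquad\xi=Du^\eps,\qquad\vartheta=\eps D\log m .
\]
Then $\int m(\xi-\eta)=0$ and $\int m\vartheta=0$. Multiply \eqref{PDEe} by $m$, integrate by parts and use Lemma \ref{convex}:
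\begin{align*}
\int mf&=v(x)+\int m\big(|\xi|^p+\vartheta\cdot\xi\big)
=v(x)+|\eta|^p+\int m\big(\mathcal D(\xi,\eta)+\vartheta\cdot(\xi-\eta)\big)\\
&\ge v(x)+|\eta|^p-C(\eps/\ell)^{\min\{2,q\}}.
\end{align*}
Our choice of $\ell$ gives $(\eps/\ell)^{\min\{2,q\}}=\ell$. Also $\int mf\le f(x)+C\ell$. Lemma \ref{shift} now applies.

\smallskip
\textbf{Case 2: $n=1$ and $p<2$.} We claim that $\eps(u^\eps)''\le K\delta$ in $\Omega_{2\delta}$ for a large constant $K\ge2\Lip(f)$. Lemma \ref{shift} then applies with $v=u^\eps$ and $\ell=\delta$.

Let $y=(u^\eps)'$ and suppose that $\eps y'(x_0)>K\delta$ at some $x_0\in\Omega_{2\delta}$. After a reflection, $y_0:=y(x_0)\ge0$. On $[x_0,x_0+\delta]$, as long as $y'>0$, both $y$ and $u^\eps$ increase, so
\[
\eps y'=u^\eps+y^p-f\ge K\delta+y^p-y_0^p-\Lip(f)\delta\ge\tfrac12K\delta+(y-y_0)^p .
\]
This inequality therefore persists on the whole interval. Integrating it and using \eqref{delta}, we get
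\[
\delta\le\eps\int_0^\infty\frac{ds}{K\delta/2+s^p}=C(p)K^{1/p-1}\delta ,
\]
which is false for large $K$.
\end{proof}

\section{Rate of convergence: the lower bound}\label{sec:lower}

\subsection{Removing the boundary}

\begin{lem}\label{ext}
There are periodic functions $\bar u$ and $g\ge0$ on $\R^n$, with $W^{1,\infty}$ norms at most $C$ and with a period cube $Q$ depending only on $\Omega$, such that
\[
\bar u=u\ \text{ and }\ g=f-u\ \text{ on }\Ob,\qquad|D\bar u|^p\le g\ \text{ a.e. in }\R^n .
\]
\end{lem}

\begin{proof}
Let $e=\dist(\cdot,\Ob)$. Put $\mathcal R(x)=x$ on $\Ob$ and $\mathcal R(x)=x-2e(x)De(x)$ where $0<e<2d_0$. This reflection is a $C^1$ diffeomorphism of the outer collar onto the inner one, and $\|D\mathcal R\|\le1+Ce$. Take a Lipschitz cutoff $0\le\chi\le1$ with $\chi=1$ where $e\le d_0/2$ and $\chi=0$ where $e\ge d_0$. Set
\[
\bar u=\chi\,(u\circ\mathcal R),\qquad g=\chi\,\big((f-u)\circ\mathcal R\big)+K\min\{e,d_0\}.
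\]
Where $0<e<d_0/2$, we have $|D\bar u|^p\le(1+Ce)\,(f-u)\circ\mathcal R$ a.e. Where $e\ge d_0/2$, we have $|D\bar u|\le C$. So $|D\bar u|^p\le g$ a.e. if $K$ is large. Both functions are constant on $\{e\ge d_0\}$, so they extend periodically from a large cube.
\end{proof}

Let $w$ be the periodic solution in (F3) with $h=\bar u+g$, and let $L\ge1$ be a common Lipschitz bound for $g,h,w$. By \eqref{maximal}, $w\le u^\eps$ in $\Omega$. The function $z=\bar u-w$ satisfies
\begin{equation}\label{zeq}
z=|Dw|^p-g-\eps\Delta w\qquad\text{in }\R^n .
\end{equation}
Let $M=\max z=z(x_0)$, and note that $M\le C$. The lower bound in Theorem \ref{main} follows once we show that
\begin{equation}\label{goal}
M\le C\omega_-(\eps).
\end{equation}
We may assume $M>0$, and we write $\kappa=M/2$, $\xi=Dw$ and $\eta=D\bar u$. Given a weight $m\ge0$, we denote by $\av{\cdot}$ the average with respect to $m\,dx$.

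\subsection{The case $p=2$}
Let $t=2(M-z)/\eps$ and $m=e^{-t}$ on $Q$. Multiply \eqref{zeq} by $m$ and integrate by parts. Since $\eps Dm=2m(\eta-\xi)$ and $|\eta|^2\le g$,
\[
\av z\le\big\langle|\xi|^2-|\eta|^2+2(\eta-\xi)\cdot\xi\big\rangle=-\big\langle|\xi-\eta|^2\big\rangle\le0 .
\]
As $t\le C$ on $B_\eps(x_0)$, we have $\int_Qm\ge c\eps^n$. Jensen's inequality gives \eqref{goal}:
\[
M\le\frac\eps2\av t\le\frac\eps2\log\av{e^t}=\frac\eps2\log\frac{|Q|}{\int_Qm}\le\frac n2\eps|\log\eps|+C\eps .
\]

\subsection{The case $1<p<2$, $n\ge2$}
We use a localized weight whose exponent varies with $g$. We must show that $\kappa\le C\delta$, so assume $\kappa\ge\delta$. Set
\[
G=g+\kappa,\qquad a=G^{1/p},\qquad\lambda=pa^{p-2},\qquad G_0=G(x_0),\qquad\Lambda=\frac{G_0^{2-1/p}}\eps .
\]
Then $\delta\le G_0\le C$, $\Lambda\ge1$ and $G_0=\delta\Lambda^\beta$. Let $R=G_0/(2L)$ and $B=B_R(x_0)$, so that $G_0/2\le G\le3G_0/2$ in $B$. In $B$ define
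\[
s=\frac{\lambda(M-z)}\eps,\qquad\phi=\Big(1-\frac{|x-x_0|^2}{R^2}\Big)^{-1},\qquad t=s+\phi\ge1,\qquad m=e^{-t}.
\]
Extended by zero, $m$ is Lipschitz on $\R^n$.

\smallskip
\textbf{Step 1. Moments of $t$.} In $B$ we have $h-w=g+z\le2G\le3G_0$. Apply Lemma \ref{bern} on balls of radius $R/2$. By \eqref{delta} and $G_0\ge\delta$, it gives $|Dw|^p\le CG_0$ in $B_{R/2}(x_0)$. Since $|\eta|\le a$, we get $|Dz|\le CG_0^{1/p}$ there. On the ball of radius $R/(2\Lambda)$ about $x_0$, it follows that
\[
s\le\frac C\eps\,G_0^{1-2/p}\,G_0^{1/p}\,\frac{G_0}\Lambda=C,\qquad\phi\le\frac43 .
\]
Hence $\av{e^t}=|B|/\int m\le C\Lambda^n$. With $\theta=(1-\beta)/n$, Jensen's inequality yields
\begin{equation}\label{moment}
\av{t^4}\le C\av{e^{\theta t}}\le C\av{e^t}^\theta\le C\Lambda^{1-\beta}.
\end{equation}

\textbf{Step 2. The weighted inequality.} The function $\tau\mapsto\tau^{p/2}$ is concave, $|\eta|\le a$ and $Dz=\eta-\xi$. Therefore
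\begin{equation}\label{concave}
|\xi|^p-G\le\frac\lambda2\big(|\xi|^2-a^2\big)\le\frac\lambda2\big(|\xi|^2-|\eta|^2\big)=-\lambda\,\xi\cdot Dz-\frac\lambda2|Dz|^2 .
\end{equation}
Moreover,
\[
\eps Dm=m(\lambda Dz-\eps Y),\qquad\text{where}\quad Y=sD\log\lambda+D\phi,\qquad|Y|\le Ct^2/G_0 .
\]
Multiply \eqref{zeq} by $m$ and integrate by parts. The terms $\lambda\,\xi\cdot Dz$ cancel by \eqref{concave}, and we obtain
\[
\av{z-\kappa}\le\Big\langle-\frac\lambda2|Dz|^2-\eps(\eta-Dz)\cdot Y\Big\rangle\le\Big\langle\eps a|Y|+\frac{\eps^2|Y|^2}{2\lambda}\Big\rangle .
\]
Now $z-\kappa=\kappa-\eps s/\lambda$. Consequently,
\[
\kappa\le C\av{t^4}\big(\eps G_0^{2/p-1}+\eps G_0^{1/p-1}+\eps^2G_0^{2/p-3}\big)
=C\av{t^4}\,\frac{G_0}\Lambda\big(G_0^{1/p}+1+\Lambda^{-1}\big).
\]
Since $G_0/\Lambda=\delta\Lambda^{\beta-1}$, the bound \eqref{moment} gives $\kappa\le C\delta$. This is \eqref{goal}.

\subsection{The case $p>2$, $n\ge2$}
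Here \eqref{concave} fails, and we use a barrier. Let $G=\rho_\delta*g+(L+1)\delta$ and $a=G^{1/p}$. Then
\[
g+\delta\le G\le g+C\delta,\qquad|DG|\le L,\qquad|D^2G|\le C/\delta .
\]
Let $S(x)$ be the distance from $x$ to $x_0$ in the smooth complete metric $a^2|dx|^2$ on $\R^n$. Since $|D\bar u|\le a$, we have $\bar u(x_0)-\bar u(x)\le S(x)$. The coercive function $w+\sqrt{S^2+\delta^2}$ attains its minimum at some point $x_1$. Then $w(x_1)+S(x_1)\le w(x_0)+\delta$, and therefore
\[
z(x_1)\ge M-\delta .
\]
It remains to show that $z(x_1)\le C\delta$. Write $G_1,a_1,S_1$ for the values of $G,a,S$ at $x_1$, and recall that $\delta\le G_1\le C$.

Suppose first that $x_1=x_0$. Then $w(x)\ge w(x_0)-(a_1^2+o(1))|x-x_0|^2/(2\delta)$ as $x\to x_0$. So $Dw(x_0)=0$ and $-\Delta w(x_0)\le na_1^2/\delta$. By \eqref{zeq} and \eqref{delta},
\[
z(x_1)\le C\delta-G_1+n\delta^{1-1/p}G_1^{2/p}\le C\delta-G_1\big(1-n\delta^{1/p}\big)\le C\delta .
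\]

Suppose now that $x_1\ne x_0$. Let $\varrho=\sqrt{\delta G_1}/(2L)\le G_1/(2L)$. In $\overline B_\varrho(x_1)$ we have $G_1/2\le G\le3G_1/2$, and hence
\[
a+\varrho|Da|+\varrho^2|D^2a|\le Ca_1 .
\]
Let $\gamma:[0,l]\to\R^n$ be a minimizing geodesic from $x_1$ to $x_0$, parametrized by Euclidean arc length, and let $r=\min\{l,\varrho\}$. For small $y\in\R^n$, define
\[
F(x_1+y)=\int_0^ra\big(\gamma(\tau)+(1-\tau/r)y\big)\,\big|\dot\gamma(\tau)-y/r\big|\,d\tau+\int_r^la(\gamma(\tau))\,d\tau .
\]
This is the length of a curve from $x_1+y$ to $x_0$. Thus $F$ is smooth near $x_1$ and $F\ge S$, with equality at $x_1$. Since $S(x_1+y)\ge S_1-(a_1+o(1))|y|$, it follows that $|DF(x_1)|\le a_1$. Differentiating twice under the integral gives $|D^2F(x_1)|\le Ca_1/r$. If $r=l$, then $S_1\le Ca_1r$. In either case,
\[
\Delta F(x_1)\le C\big(a_1/\varrho+a_1^2/S_1\big).
\]
Put $\Theta=\sqrt{S_1^2+\delta^2}$. The function $w+\sqrt{F^2+\delta^2}$ has a local minimum at $x_1$. At that point, using $p>2$,
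\[
|Dw|^p\le\Big(\frac{S_1}\Theta\Big)^2G_1=G_1-\frac{G_1\delta^2}{\Theta^2},\qquad
-\Delta w\le\frac{S_1}\Theta\Delta F+\frac{\delta^2}{\Theta^3}|DF|^2\le C\Big(\frac{a_1}\varrho+\frac{a_1^2}\Theta\Big).
\]
By \eqref{zeq} and Young's inequality,
\[
z(x_1)\le C\delta-\frac{G_1\delta^2}{\Theta^2}+\frac{C\eps a_1^2}\Theta+\frac{C\eps a_1}\varrho
\le C\delta+C\frac{\eps^2}{\delta^2}G_1^{4/p-1}+C\frac{\eps}{\delta^{1/2}}G_1^{1/p-1/2}.
\]
Finally, $G_1^{4/p-1}\le C\delta^{2/p-1}$ and $G_1^{1/p-1/2}\le\delta^{1/p-1/2}$. By \eqref{delta}, the last two terms are at most $C\delta$. This proves \eqref{goal}.

\subsection{The case $n=1$, $p\ne2$}
After a reflection, $y=-w'$ satisfies $y(x_0)\ge0$. Let $[x_0,x_1)$ be the maximal interval on which $z>\kappa$. There, by \eqref{zeq},
\[
g\le|y|^p+\eps y'-\kappa .
\]
In particular $y'>0$ wherever $y=0$, so $y\ge0$ on this interval. Let $\sigma=(\kappa/(2p))^{1/p}$ and $Y=\max\{y,\sigma\}$. By the concavity of $\tau\mapsto\tau^{1/p}$ and the choice of $\sigma$,
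\[
g^{1/p}\le Y+\frac{g-Y^p}{pY^{p-1}}\le Y+\frac{\eps y'-\kappa}{pY^{p-1}},\qquad Y-y\le\frac\kappa{2pY^{p-1}} .
\]
Let $\Gamma(y)=\frac1p\int_0^y\max\{\tau,\sigma\}^{1-p}d\tau$. Since $z'\ge y-g^{1/p}$, we get
\[
\big(z+\eps\Gamma(y)\big)'\ge\frac\kappa{2pY^{p-1}}\qquad\text{a.e. in }(x_0,x_1).
\]
As $z$ and $y$ are bounded, $x_1$ is finite, and $z(x_1)=\kappa$. Comparing the values at $x_0$ and $x_1$ gives $\kappa\le\eps\Gamma(L)$. If $p<2$, then $\Gamma(L)\le C$, so $\kappa\le C\eps$. If $p>2$, then $\Gamma(L)\le C\kappa^{2/p-1}$, so $\kappa\le C\eps^{q/2}$. The proof of Theorem \ref{main} is complete. \qed

\section{Optimality of the rates}\label{sec:sharp}

We may assume that $\overline B_{2r_0}\subset\Omega$ for some $r_0\in(0,1)$, where the ball is centered at the origin. We use the following observation. If $0\le U\in C^1_c(\Omega)$ and $f=U+|DU|^p$, then $u=U$. Indeed, the equation holds classically in $\Omega$, and the supersolution condition on $\partial\Omega$ is automatic because $U=f=0$ there.

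\subsection{Proof of Theorem \ref{sharp}(i)}
Let $\ell=\omega_+(\eps)$ and $B'=B_{r_0/2}$. We choose $0\le U\in C_c^\infty(B_{r_0})$, even in $x_n$, as follows.
\begin{itemize}
\item[(A)] If $n=1$ or $p>2$, so that $\ell=\delta$, let $U\equiv0$.
\item[(B)] If $n\ge2$ and $p\le2$, so that $\ell=\eps^{2/3}$, let $U=1+x_1$ in $B'$.
\end{itemize}
Take $\varphi_1,\varphi_2\in C_c^\infty(B';[0,1])$ with $\varphi_1(0)=1$ and $\varphi_2=1$ on $\supp\varphi_1$. Set
\[
f=U+|DU|^p+|x_n|\varphi_2 .
\]
By evenness, the equation $\dot\gamma=-DH(DU(\gamma))$ with $\gamma(0)=0$ has a solution inside $\{x_n=0\}$. Along it, the integrand in \eqref{control} equals $-\frac d{dt}(e^{-t}U(\gamma))$. Hence $u(0)\le U(0)$.

Let $E(y)=e^{-y^2}$, $y=x_n/\ell$ and $\tau=\ell^3/\eps$. Then $\tau=o(\ell)$, since $\tau=\ell^{1+1/p}$ in case (A) and $\tau=\eps$ in case (B). For $\theta_1,\theta_2\in(0,1/8)$, consider
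\[
v=U+\theta_1\ell\varphi_1-\theta_2\tau\varphi_2E(y).
\]
Uniformly in $\Omega$, we have
\[
-\eps\Delta v=\theta_2\ell\varphi_2E''(y)+o(\ell),\qquad
Dv=DU-\theta_2\frac\tau\ell\varphi_2E'(y)e_n+\theta_1\ell D\varphi_1+\mathcal O(\tau),
\]
and $v=U$ outside $B'$. In case (A), $(\tau/\ell)^p=\ell$. In case (B), $(\tau/\ell)^2=\ell$ and $DU=e_1\perp e_n$ in $B'$. Since $|D\varphi_1|\le C\varphi_2$, both cases give
\[
|Dv|^p\le|DU|^p+C\big(\theta_1+\theta_2^{\min\{p,2\}}\big)\ell\varphi_2+o(\ell).
\]
Therefore
\[
\cL[v]\le\ell\varphi_2\Big(C\theta_1+C\theta_2^{\min\{p,2\}}+\theta_2E''(y)-|y|\Big)+o(\ell).
\]
We have $E''\le-1$ for $|y|\le1/4$ and $E''\le1$ everywhere, so $\theta_2E''(y)-|y|\le-\theta_2$. Choosing first $\theta_2$ and then $\theta_1$ small, we get $\cL[v]\le o(\ell)$. By \eqref{maximal},
\[
u^\eps(0)\ge v(0)-o(\ell)\ge u(0)+\theta_1\ell-o(\ell).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{sharp}(ii) when $p=2$ or $n=1$}
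Let $\gamma=3/2$ if $p=2$, $\gamma=q$ if $p>2$, and $\gamma=1$ if $p<2$. Write $r=|x|$ and $r_1=r_0/2$. Fix a radial function $U_0\ge0$, supported in $B_{r_0}$ and smooth away from the origin, with $U_0=1-r^\gamma/\gamma$ for $r\le r_1$. Let $U=AU_0$, where $A=1$ if $p\ge2$ and $A\in(0,1)$ is chosen below if $p<2$. Then $f=U+|DU|^p$ is Lipschitz and $u=U$. For $\gamma=1$ we extend $f$ continuously to the origin; the concave corner of $U$ there satisfies the viscosity inequalities.

Fix a smooth $\Psi\ge0$ with $\Psi=0$ in $B_{r_0}$ and $\Psi=1$ on $\partial B_{2r_0}$. We look for a supersolution
\[
v=U+A\Psi+\eps\phi(r)+K\eps .
\]
By the convexity of $H$, with $C$ independent of $A$,
\begin{align}
\eps^{-1}\cL[v]&\ge K+\phi-p\big(Ar^{\gamma-1}\big)^{p-1}|\phi'|+A(\gamma-1)r^{\gamma-2}-\eps\Delta\phi&&\text{for }0<r<r_1,\label{near}\\
\eps^{-1}\cL[v]&\ge K-CA-C\big(|\phi|+|\phi'|+|\phi''|\big)&&\text{for }r_1\le r\le2r_0.\label{far}
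\end{align}
We choose $\phi$ and $K$ so that both right sides are nonnegative.

(a) If $p=2$, let $\phi=\theta\log(r^2+\eps^{4/3})$. For $r<r_1$, each of $-\phi$, $r^{1/2}|\phi'|$ and $\eps\Delta\phi$ is at most $C\theta r^{-1/2}$. For the last one we use $r^2+\eps^{4/3}\ge\eps r^{1/2}$. So a small $\theta>0$ and a large $K$ will do.

(b) If $p>2$ and $n=1$, let $\phi=-\theta(r^2+\eps)^{(q-2)/2}$. Then $|\phi|+r|\phi'|+\eps|\phi''|\le C\theta r^{q-2}$, and $(\gamma-1)(p-1)=1$. Again a small $\theta>0$ and a large $K$ will do.

(c) If $p<2$ and $n=1$, let $\phi=-\frac1{4p}A^{2-p}e^{-kr}$ with $k=2pA^{p-1}/\eps$. The right side of \eqref{near} equals $K+|\phi|(\eps k^2/2-1)$, which is nonnegative for small $\eps$. In \eqref{far} the terms with $\phi$ tend to $0$ as $\eps\to0$. So we may take $K=(C+1)A$. Fix $A$ so small that $K\le A^{2-p}/(8p)$. Note that $v'(0^+)=-A/2$.

In all three cases, no $C^2$ function touches $v$ from below at the origin. In (a) and (b) this is because $\gamma<2$, and in (c) because $v$ has a concave corner. On $\partial B_{2r_0}$ we have $v\to A$, while $u^\eps\to0$ by Theorem \ref{main}. The maximum principle gives $u^\eps\le v$ in $B_{2r_0}$. Hence, for all small $\eps$,
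\[
u^\eps(0)-u(0)\le\eps\big(\phi(0)+K\big)\le-c\,\omega_-(\eps).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{sharp}(ii) when $p\ne2$ and $n\ge2$}\label{sec:channel}
Formally, $(u^\eps-u)/\eps$ is a discounted integral of $\Delta u$ along an optimal trajectory. We build a periodic channel in which $\Delta u$ has negative mean, and then shrink it.

\smallskip
\textbf{Step 1. A periodic channel.} On the strip $|y_2|<1$, define real functions $\phi,\psi$ by
\[
\phi+i\psi=\zeta+\tfrac12\sin\zeta,\qquad\zeta=y_1+iy_2 .
\]
They are conjugate harmonic functions, $\phi-y_1$ and $\psi$ are $2\pi$-periodic in $y_1$, and
\[
\partial_1\phi=\partial_2\psi=1+\tfrac12\cos y_1\cosh y_2\ge\tfrac15 .
\]
So $(\phi,\psi)$ are coordinates on the strip, with Jacobian $J^2$, where $J=|D\phi|$, and $|\psi|\ge|y_2|/5$. On the axis $y_2=0$ we can write $J^{2-p}=k(\phi)$, where $k$ is smooth and $2\pi$-periodic. Since $p\ne2$, $k$ is not constant. Define an increasing function $\mathsf h$ by
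\[
(\mathsf h')^{2-p}=C_1+(2-p)k',\qquad \mathsf h(0)=0,
\]
with $C_1$ so large that the right side is positive. Then $(\mathsf h')^{1-p}\mathsf h''=k''$. For $y\in\R^n$ with $|y_2|<1$, set
\[
V=\mathsf h(\phi),\qquad m_0=\chi(\psi,y_3,\dots,y_n)\,\mathsf h'(\phi)^{1-p}J^{2-p}.
\]
Here $\chi\ge0$ is a nonzero smooth bump supported near the origin of $\R^{n-1}$. Taking a high power of a bump, we ensure that $\chi|D\log\chi|^s$ is bounded on $\{\chi>0\}$ for $s=2$ and $s=q$. We have
\[
m_0\,DH(DV)=p\chi D\phi,\qquad\Div(\chi D\phi)=0,\qquad m_0\Delta V=\chi\,k''(\phi)J^{2-p}J^2 .
\]
On $\psi=0$ we have $\int_0^{2\pi}k''J^{2-p}d\phi=-\int_0^{2\pi}(k')^2d\phi<0$. Choose the support of $\chi$ small, and integrate in the coordinates $(\phi,\psi)$. Then $\supp m_0\subset\{|y_2|\le1/4\}$, and
\begin{equation}\label{cell}
\int_{\{0<y_1<2\pi\}}m_0\Delta V\,dy=-c_1\int_{\{0<y_1<2\pi\}}m_0\,dy\qquad\text{with }c_1>0 .
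\end{equation}
Fix $C_2$ with $0\le p\chi\,\partial_1\phi\le C_2m_0$. The function $V-\mathsf h(2\pi)y_1/(2\pi)$ is periodic in $y_1$. Cutting it off in $y_2$, we extend $V$ from $\{|y_2|\le1/2\}$ to $\R^n$ with $|DV|+|D^2V|\le C$. We extend $m_0$ by zero.

\smallskip
\textbf{Step 2. The data.} For small $\ell>0$ let $T=2|\log\ell|$ and $N=2C_2T\ell^{-1/p}$. Take $\Xi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and $C_3$ independent of $\ell$ with $|V|\le C_3N$ on $B_{2N}$. For a center $\bar x$, put
\[
U_\ell(x)=\ell^{1+1/p}\,\Xi(y/N)\big(V(y)+C_3N\big),\qquad y=\frac{x-\bar x}\ell .
\]
Then $U_\ell\ge0$, $|DU_\ell|\le C\ell^{1/p}$ and $|D^2U_\ell|\le C\ell^{1/p-1}$. So $U_\ell+|DU_\ell|^p$ is Lipschitz, uniformly in $\ell$. It is supported in a ball of radius $2\ell N$, and this radius tends to $0$ with $\ell$.

Choose $\ell_j\to0$ and centers $\bar x_j\to0$ so that these balls are disjoint and lie in $B_{r_0}$. Let $U=\sum_jU_{\ell_j}$ and $f=U+|DU|^p$. Then $U\in C^1_c(\Omega)$, $f$ is Lipschitz, and $u=U$.

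\smallskip
\textbf{Step 3. The estimate.} Fix a large $j$ and write $\ell=\ell_j$. Let $\eps=\eps_j=\mu\ell^{2-1/p}$, where the small constant $\mu$ is chosen below. Let $t=\ell^{1/p}y_1/C_2$. Take a smooth cutoff $\varpi(t)\in[0,1]$ that is supported in $[-T-1,1]$, equals $1$ on $[-T,0]$, and is nonincreasing on $[0,1]$. We require $\varpi|(\log\varpi)'|^s\le C$ on $\{\varpi>0\}$ for $s=2,q$, with $C$ independent of $T$. Define
\[
m(x)=m_0(y)\,e^t\varpi(t),\qquad b=DH(DU),\qquad\nu=m-\Div(mb).
\]
The support of $m$ lies in $\{|y|<N\}$, where $\Xi(y/N)=1$. By Step 1,
\[
\nu=m-C_2^{-1}p\chi\,\partial_1\phi\;e^t(\varpi+\varpi')\ge-m_0e^t(\varpi')^+ .
\]
Since $(\varpi')^+$ is supported in $[-T-1,-T]$ and $e^{-T}=\ell^2$, we get
\begin{equation}\label{nu}
\int\nu=\int m,\qquad\int\nu^-\le C\ell^2\int m .
\end{equation}

Let $z=U-u^\eps$, $\xi=Du^\eps$, $\eta=DU$ and $\vartheta=\eps D\log m$. Then $z=|\xi|^p-|\eta|^p-\eps\Delta u^\eps$. Multiply by $m$, integrate by parts and use Lemma \ref{convex}:
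\[
\int z\nu=\int m\big(\mathcal D(\xi,\eta)+\vartheta\cdot(\xi-\eta)\big)-\eps\int m\Delta U
\ge\Big(-\mu\ell\av{\Delta_yV}-C\av{\mathcal E(\eta,\vartheta)}\Big)\int m .
\]
As a function of $y_1$, the factor $e^t\varpi(t)$ has bounded total variation and integral of order $\ell^{-1/p}$. Hence \eqref{cell} gives $\av{\Delta_yV}\to-c_1$ as $\ell\to0$. Next, $|\eta|\le C\ell^{1/p}$ and $|\vartheta|=\mu\ell^{1-1/p}|D_y\log m|$, while $\av{|D_y\log m|^s}\le C$ for $s=2,q$. Thus $\av{\mathcal E(\eta,\vartheta)}\le C\ell(\mu^q+\mu^2)$. Since $q>1$, we can fix $\mu$ so small that, for all large $j$,
\[
\int z\nu\ge\frac{c_1}2\mu\ell\int m .
\]
Let $\mathcal K=\overline B_{r_0}$. By Theorem \ref{main}, $|z|\le C$ on $\mathcal K$. Together with \eqref{nu}, this gives
\[
(1+C\ell^2)\max_{\mathcal K}z^+\ge\frac{c_1}2\mu\ell-C\ell^2 .
\]
Since $\ell=(\eps_j/\mu)^\beta$, we conclude that $\min_{\mathcal K}(u^{\eps_j}-u)\le-c\,\eps_j^\beta$ for all large $j$. \qed

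\appendix
\section{Proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{bern}]
Halving $r$, we may assume that $v$ is $C^2$ on the closed ball. We may also assume $Dv(x_0)\ne0$. Let $P=|Dv|^2$, $\zeta=1-|x-x_0|^2/r^2$, and
\[
\Phi=\log P+\frac2{p-1}\log\zeta .
\]
Then $\Phi$ attains its maximum at an interior point $x_1$ with $P(x_1)>0$. The equation shows that $\Delta v$ is Lipschitz, so $v\in W^{3,s}_{\rm loc}$ for every finite $s$. Differentiating it, we get a.e. near $x_1$
\[
\eps\Delta P=2\eps|D^2v|^2+2P+pP^{p/2-1}Dv\cdot DP-2Dv\cdot Dh .
\]
Consequently,
\[
\eps\Delta\Phi\ge\frac{2\eps|D^2v|^2-pP^{(p-1)/2}|DP|-2LP^{1/2}}P-\eps\frac{|DP|^2}{P^2}+\frac{2\eps}{p-1}\Delta\log\zeta .
\]
The right side is continuous near $x_1$. It is nonpositive at $x_1$, since otherwise $\Phi$ would be strictly subharmonic near its maximum.

Put $t=|Dv(x_1)|$ and $\varrho=r\zeta(x_1)$. At $x_1$ we have $|DP|/P\le C/\varrho$, because $D\Phi=0$, and $|\Delta\log\zeta|\le C/\varrho^2$. Therefore
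\[
\eps^2|D^2v(x_1)|^2\le C\big(\eps t^{p+1}/\varrho+\eps Lt+\eps^2t^2/\varrho^2\big).
\]
The equation gives $\eps\Delta v(x_1)\ge t^p-A$. So either $t^p\le2A$, or $t^{2p}$ is at most a constant times the right side above. In both cases
\[
t^p\le C\big(A+(\eps/\varrho)^q+(\eps L)^\beta\big).
\]
Finally, $\Phi(x_0)\le\Phi(x_1)$ means that $|Dv(x_0)|^p\le\zeta(x_1)^qt^p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
Let $e=\xi-\eta$. For $\zeta\ne0$ we have $D^2H(\zeta)\ge p\min\{1,p-1\}|\zeta|^{p-2}I$. Taylor's formula gives
\[
\mathcal D(\xi,\eta)\ge c|e|^2\int_0^1(1-t)|\eta+te|^{p-2}\,dt .
\]
If $p\ge2$, then $|\eta+te|\ge|e|/8$ outside an interval of values of $t$ of length $1/4$, so $\mathcal D\ge c|e|^p$. If $p<2$, then $|\eta+te|\le|\eta|+|e|$. So $\mathcal D\ge c|e|^p$ when $|e|\ge|\eta|$, and $\mathcal D\ge c|\eta|^{p-2}|e|^2$ when $|e|<|\eta|$. In each case Young's inequality, applied to $\vartheta\cdot e$, gives the claim.
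\end{proof}

\end{document}
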